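# Directed spaces model (∞,1)-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the directed homotopy hypothesis. If one inverts the maps of directed topological spaces that induce equivalences of fundamental ∞-categories, the result is the ∞-category of all small (∞,1)-categories. For Grandis's d-spaces we prove this both for the directed singular complex and for the topological category of directed paths. For the singular complex we also prove it for Krishnan's streams. We obtain two model structures on d-spaces Quillen equivalent to the Joyal model structure, a higher van Kampen theorem, and an explicit realization of every ∞-category as a directed CW complex.

## 1. Introduction

Topological spaces have the same homotopy theory as ∞-groupoids. Krishnan [K2] proved directed simplicial and cubical approximation theorems as a step towards an analogous combinatorial description of directed spaces. Directed paths can be composed but need not be reversible, so the natural counterpart of an ∞-groupoid is an (∞,1)-category. The expected equivalence is the *directed homotopy hypothesis*, proposed by Porter [P]. Nicotra [N, Introduction] records as open whether any suitable category of topological spaces with order-theoretic data recovers the homotopy theory of all ∞-categories. We show that the standard categories of directed spaces do.

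Put $I=[0,1]$. A *d-space* [Gr] is a space with a set of *directed paths*. This set contains the constant paths and is closed under concatenation and under precomposition with continuous nondecreasing maps $I\to I$. Throughout, $\mathcal C$ is one of four categories:

- d-spaces whose underlying spaces are arbitrary;
- d-spaces whose underlying spaces are Δ-generated;
- d-spaces whose underlying spaces are compactly generated weak Hausdorff;
- Krishnan's *streams* [K1; K2, §4].

There are two natural fundamental ∞-categories.

**The singular complex.** Give $\vec\Delta^n=\{1\ge x_1\ge\dots\ge x_n\ge0\}$ the coordinatewise order, and put $(\operatorname{Sing}X)_n=\mathcal C(\vec\Delta^n,X)$. The functor Sing is right adjoint to the directed realization of [K2]. The simplicial set $\operatorname{Sing}X$ need not be a quasi-category. Let $\Pi X\in\mathrm{Cat}_\infty$ be the ∞-category it presents in the Joyal model structure.

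**The path category.** For a d-space $X$, let $\mathsf MX$ be the topologically enriched category whose objects are the points of $X$ and whose morphisms are the directed Moore paths, with the compact-open topology. We also write $\mathsf MX$ for the associated ∞-category.

Let $W_\Pi$ and $W_{\mathsf M}$ be the classes of maps inverted by these functors.

**Theorem A.** For each of the four categories, $\Pi$ induces an equivalence of ∞-categories
$$\mathcal C[W_\Pi^{-1}]\simeq\mathrm{Cat}_\infty .$$

**Theorem B.** For each of the three categories of d-spaces, $\mathsf M$ induces an equivalence
$$\mathcal C[W_{\mathsf M}^{-1}]\simeq\mathrm{Cat}_\infty .$$

**Theorem C.** On Δ-generated d-spaces, each of $W_\Pi$ and $W_{\mathsf M}$ is the class of weak equivalences of a left proper combinatorial model structure. Each receives a left Quillen equivalence from the Joyal model structure.

The main tool for Theorem A needs no hypothesis on the space.

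**Theorem D (higher van Kampen).** Let $\mathcal U$ be an open cover of $X\in\mathcal C$. Let $\operatorname{Sing}^{\mathcal U}X$ consist of the simplices with image in some member of $\mathcal U$. Then $\operatorname{Sing}^{\mathcal U}X\to\operatorname{Sing}X$ is a Joyal equivalence.

The inverse equivalence in Theorem A can be made explicit. Define $w\colon I^n\to\{0<1\}^n$ by $w(x)_i=1$ if and only if $x_i>\frac12$. Let $\mathbb I^n$ be $I^n$ with the preorder pulled back along $w$. Directed paths in $\mathbb I^n$ move freely, except that they cross each wall $x_i=\frac12$ only forwards. For a cubical set $C$, put
$$\|C\|=\operatorname*{colim}_{\square^n\to C}\mathbb I^n\in\mathcal C.$$
Its underlying space is the usual geometric realization.

**Theorem E.** For cubical sets $C$, with or without connections, there is a natural Joyal equivalence $\operatorname{tri}C\to\operatorname{Sing}\|C\|$ from the triangulation.

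With connections, triangulation is a Quillen equivalence from the cubical Joyal model structure to the Joyal model structure [DKLS]. So $\|-\|$ is then an equivalence of homotopy theories, and every small ∞-category is equivalent to $\Pi\|C\|$ for some $C$.

### Previous results

- Krishnan [K3] proved an equivalence between directed homotopy categories of cubical sets and streams. His weak equivalences contract the directed interval, so they differ from ours, and the cubical ones are defined through directed realization.
- Grandis [Gr] proved van Kampen's theorem for the fundamental 1-category. Gaucher [Ga2] recently constructed a model structure on d-spaces whose weak equivalences are the equivalences of fundamental 1-categories. He showed that the fundamental category preserves homotopy colimits. Corollary 4.2 identifies this homotopy theory.
- Gaucher [Ga1] identified the homotopy category of multipointed d-spaces with that of flows. There the spaces carry a chosen set of states, on which weak equivalences are bijective.
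- The stratified homotopy hypothesis [AFR, Ha, W] reaches only ∞-categories in which every endomorphism is invertible. Nicotra [N] extended exit-path realization to streams and d-spaces, and showed that it gives the wrong answer for the walking retraction.

Dubut, Goubault and Goubault-Larrecq [DGG] state a modified hypothesis with other equivalences, which we do not treat. Note also that partially ordered Hausdorff spaces alone cannot suffice. In them every non-identity arrow factors into two non-invertible arrows, so the category $[1]$ does not occur.

## 2. Preliminaries

### Point-set facts

**(P1)** A metrizable space with a preorder defines an object of $\mathcal C$. Its directed paths are the continuous monotone paths. As a stream, $x\le_Uy$ means that such a path joins $x$ to $y$ inside $U$. In the Δ-generated case we refine the topology as usual.

This construction is functorial for continuous monotone maps and preserves finite products. The morphisms from $\vec\Delta^n$ are exactly the continuous monotone maps. For streams, the assertion about products follows by covering open sets by open boxes. Covering by convex open sets likewise shows that our $\vec\Delta^n$ is the stream used in [K2].

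**(P2)** Open subsets inherit a directed structure, and being a morphism is local on the source. Suppose $Y$ is a colimit whose underlying space is the ordinary topological colimit, as for mapping cylinders and cell complexes. Then a function on an open set $O\subset Y$ is a morphism if and only if it is one on the preimage of $O$ in each piece. Indeed, the directed paths of $Y$, or its relations $\le_U$, are generated by those of the pieces.

**(P3)** Let $J$ be $I$ with the indiscrete preorder, so that every path is directed. The functor $-\times J$ preserves colimits. For d-spaces this follows from compactness of $I$ and the description of paths in (P2). Streams are cartesian closed [K1].

Sing preserves products, and $\operatorname{Sing}J$ is a contractible Kan complex. Hence $J$-homotopy equivalences lie in $W_\Pi$.

### ∞-categories

We write $\mathrm{PSh}(-)$ for presheaves of spaces. Let $L\colon\mathrm{PSh}(\Delta)\to\mathrm{Cat}_\infty$ be the colimit-preserving extension of $[n]\mapsto[n]$. It has a fully faithful right adjoint [R], and it sends a simplicial set to its Joyal homotopy type [JT]. Thus $\Pi=L\operatorname{Sing}$.

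A simplicial homotopy $K\times\Delta^1\to K'$ whose components are invertible in $LK'$ gives a natural equivalence of functors $LK\to LK'$.

The following approximation criterion is due to Cisinski [C, §7.6].

**Lemma 2.1.** Let $F\colon\mathcal D\to\mathcal E$ be a conservative functor between finitely cocomplete ∞-categories that preserves finite colimits. Suppose every arrow $Fd\to e$ is equivalent, under $Fd$, to the image of an arrow out of $d$. Then $F$ is an equivalence.

*Proof.* Taking $d$ initial gives essential surjectivity. Given $f\colon Fd\to Fd'$, apply the hypothesis to $(f,\mathrm{id})\colon F(d\sqcup d')\to Fd'$. We obtain $d\to z\leftarrow d'$, whose second arrow is invertible by conservativity. So $F$ is surjective on components of mapping spaces.

The hypotheses pass to undercategories. Apply the last conclusion under $S^{n-1}\otimes d$. It says that, for every map $S^{n-1}\to\operatorname{Map}(d,d')$, each nullhomotopy of its image in $\operatorname{Map}(Fd,Fd')$ lifts up to homotopy. Thus $F$ is fully faithful. ∎

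Let $\Phi\colon\mathcal C\to\mathrm{Cat}_\infty$ preserve small coproducts, as $\Pi$ and $\mathsf M$ do. Let $W$ be the class of maps it inverts. Call a map *flat* if $\Phi$ sends every pushout along it to a pushout.

**Lemma 2.2.** Suppose every map factors as a flat map followed by a map in $W$. Then $\mathcal D=\mathcal C[W^{-1}]$ has small colimits. The induced functor $\mathcal D\to\mathrm{Cat}_\infty$ is conservative and preserves them.

*Proof.* Flat maps include isomorphisms and the maps $\varnothing\to X$. They are closed under composition and pushout, and so are the flat maps in $W$. Hence $\mathcal C$ is a category of cofibrant objects, with the flat maps as cofibrations. For any such category the following hold, by the duals of [Br] and [C, §7.5]:

- every arrow of the localization has the form $s^{-1}f$ with $s\in W$;
- the localization has finite colimits;
- a functor to a finitely cocomplete ∞-category that inverts $W$, and preserves the initial object and pushouts along cofibrations, induces a functor preserving finite colimits.

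This gives conservativity and the assertions about finite colimits.

For a set $T$, the category $\mathcal C^T$ is a category of cofibrant objects with the componentwise structure. By the three facts, $\mathcal C^T[(W^T)^{-1}]\to\mathcal D^T$ satisfies Lemma 2.1, so it is an equivalence. The coproduct and diagonal functors between $\mathcal C^T$ and $\mathcal C$ preserve weak equivalences, so their adjunction descends. Thus $\mathcal D$ has coproducts, computed in $\mathcal C$, and the induced functor preserves them. Finite colimits and small coproducts give all small colimits. ∎

## 3. The higher van Kampen theorem

We write $NP$ for the nerve of a poset $P$, ignoring any topology. The next lemma is a case of Lurie's flatness criterion [HA, §B.3].

**Lemma 3.1.** Let $P\to[2]$ be a map of posets with fibres $P_0,P_1,P_2$. Suppose that for all $x\le y$ with $x\in P_0$ and $y\in P_2$, the poset
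$$Q(x,y)=\{z\in P_1:x\le z\le y\}$$
is weakly contractible. Then $N(P_0\cup P_1)\cup N(P_1\cup P_2)\subset NP$ is inner anodyne.

*Proof.* Consider nonempty finite chains $\alpha\subset P_0$ and $\beta\subset P_2$ with $\max\alpha\le\min\beta$. Put $Q=Q(\max\alpha,\min\beta)$. For a simplicial set $K$, put
$$B(K)=\Delta^\alpha\star K\star\Delta^\beta,\qquad A(K)=(\partial\Delta^\alpha\star K\star\Delta^\beta)\cup(\Delta^\alpha\star K\star\partial\Delta^\beta).$$
We obtain $NP$ from the given subcomplex by attaching $B(NQ)$ along $A(NQ)$ for all such pairs, in order of increasing $|\alpha|+|\beta|$.

Choose $z\in Q$ and factor this inclusion as
$$A(NQ)\subset A(NQ)\cup B(\{z\})\subset B(NQ).$$
The first map is a pushout of the inner horn inclusion $A(\{z\})\subset B(\{z\})$.

For the second, consider the monomorphisms $K\subset K'$ for which $A(K')\cup B(K)\subset B(K')$ is inner anodyne. They form a weakly saturated class. It contains every horn inclusion, because the resulting map is an inner horn inclusion. So it contains the anodyne map $\{z\}\subset NQ$. ∎

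**Lemma 3.2.** Let $P=\vec\Delta^n$, let $h\colon P\to\mathbb R$ be affine and monotone, and let $a<b$. Then $N\{h<b\}\cup N\{h>a\}\subset NP$ is inner anodyne.

*Proof.* Apply Lemma 3.1 to the fibres $\{h\le a\}$, $\{a<h<b\}$ and $\{h\ge b\}$. The set $Q=Q(x,y)$ is convex, and it contains a point $z_0$ of the segment from $x$ to $y$. It suffices to show that the inclusion of each finite subposet $F\subset Q$ is nullhomotopic.

Define monotone maps $F\to P$ by
$$\varphi_j(z)=\frac{(m-j)z+jz_0}{m}\quad(0\le j\le m),\qquad \psi_j(z)=\frac{(m-j-1)z+jz_0+x}{m}\quad(0\le j<m).$$
All their values lie between $x$ and $y$. The numbers $h(\varphi_j(z))$ lie in a compact subinterval of $(a,b)$ that does not depend on $m$. Also
$$|h(\psi_j(z))-h(\varphi_j(z))|\le (h(y)-h(x))/m .$$
So for large $m$ all these maps land in $Q$. The inequalities $\varphi_j\ge\psi_j\le\varphi_{j+1}$ connect the inclusion $\varphi_0$ to the constant map $\varphi_m$. ∎

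Let $\mathcal A$ be the category of the simplices $\vec\Delta^n$ and *all monotone affine maps* between them. Let $j\colon\Delta\to\mathcal A$ be the usual cosimplicial object. An affine map out of $\vec\Delta^n$ is monotone exactly when the images of the successive vertices are nondecreasing. Therefore
$$\mathcal A(\vec\Delta^\bullet,P)=NP. \tag{1}$$

Put $\langle F\rangle=Lj^*F$ for $F\in\mathrm{PSh}(\mathcal A)$. This functor preserves colimits. Every presheaf is the colimit of the representables over it, so
$$\langle F\rangle\simeq\operatorname*{colim}_{P\to F}L(NP). \tag{2}$$
For $X\in\mathcal C$, let $\mathbf SX$ be the presheaf $\mathcal C(-,X)$ on $\mathcal A$. Then $j^*\mathbf SX=\operatorname{Sing}X$.

*Proof of Theorem D.* Call an inclusion $G\subset F$ of presheaves of sets on $\mathcal A$ *dense* if $\langle G\times_FP\rangle\to\langle P\rangle$ is an equivalence for every representable $P\to F$. Colimits in $\mathrm{PSh}(\mathcal A)$ are stable under pullback, so $G\simeq\operatorname{colim}_{P\to F}G\times_FP$. A dense inclusion therefore induces an equivalence $\langle G\rangle\simeq\langle F\rangle$.

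Dense inclusions are stable under pullback by definition. It follows that they are stable under composition, and hence under finite intersection. Suppose $G\subset G'\subset F$ and $G$ is dense in $F$. Then $G$ is dense in $G'$ by pullback, so $G'$ is dense in $F$ by two-out-of-three.

For $P,h,a,b$ as in Lemma 3.2, let $S(h,a,b)\subset P$ be the sieve of maps whose image lies in $\{h<b\}$ or in $\{h>a\}$. Its pullback along a morphism $f$ of $\mathcal A$ is $S(hf,a,b)$. By (1), convexity and Lemma 3.2, it is dense.

Now let $\mathbf S^{\mathcal U}X\subset\mathbf SX$ consist of the maps with image in a member of $\mathcal U$. Fix $\sigma\colon\vec\Delta^n\to X$. The sieve
$$\bigcap_{i=1}^n\ \bigcap_{k=0}^{m-1}S\Big(x_i,\frac km,\frac{k+1}m\Big)$$
is dense. Its members have images of diameter at most $2/m$ in the maximum norm. By Lebesgue's lemma, for large $m$ it is contained in the pullback of $\mathbf S^{\mathcal U}X$ along $\sigma$. That pullback is therefore dense. Hence $\mathbf S^{\mathcal U}X$ is dense in $\mathbf SX$, which proves the theorem. ∎

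In particular, for an open cover $X=U\cup V$,
$$\Pi X\simeq\Pi U\sqcup_{\Pi(U\cap V)}\Pi V. \tag{3}$$
Gaucher [Ga2] combines the 1-categorical van Kampen theorem with reversible collars. We use (3) in the same way.

**Proposition 3.3.** For $f\colon A\to B$, let $M_f=B\cup_{A\times0}(A\times J)$. The inclusion $A\times\{1\}\to M_f$ is flat for $\Pi$, and $M_f\to B$ lies in $W_\Pi$.

*Proof.* The second map is a $J$-homotopy equivalence. The pushout of the first along $A\to B'$ is $Y=B\cup(A\times J)\cup B'$. Cover $Y$ by the open sets
$$U=B\cup A\times[0,\tfrac23),\qquad V=A\times(\tfrac13,1]\cup B'.$$
By (P2) and (P3), deforming the $J$-coordinate shows that $B\to U$, $B'\to V$ and $A\times\{\frac12\}\to U\cap V$ are $J$-homotopy equivalences.

Let $M'=B\cup A\times[0,\frac12]$ and $M''=A\times[\frac12,1]\cup B'$ be the two half mapping cylinders. The square $(A,M',M'',Y)$ maps by weak equivalences to the square $(U\cap V,U,V,Y)$. So $\Pi$ sends it to a pushout, by (3). It also maps by weak equivalences to $(A,M_f,B',Y)$, using $t\mapsto\min(2t,1)$ on $J$. ∎

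Thus Lemma 2.2 applies to $\Pi$.

## 4. Proof of Theorem A

Ordinary directed realization is not inverse to $\Pi$, because $\Pi\vec\Delta^1$ is the poset $[0,1]$ and not $[1]$. We correct this with spaces of measures.

Let $P$ be a compact metrizable space with a partial order. Let $Z(P)$ be the space of finitely supported probability measures $\mu$ on $P$ whose support has a greatest element, written $\operatorname{top}\mu$. Give it the weak topology, which is metrizable, and the preorder
$$\mu\le\mu'\iff\operatorname{top}\mu\le\operatorname{top}\mu'.$$
Pushforward makes $Z$ a functor for continuous monotone maps. Dirac measures give a natural morphism $\delta\colon P\to Z(P)$. For the finite poset $[n]$, the space $Z([n])$ is the exit-path simplex of stratified topology.

**Lemma 4.1.** Let $v_0,\dots,v_n$ be the vertices of $\vec\Delta^n$.

(a) The map $\nu\colon\operatorname{Sing}Z(P)\to NP$, $\sigma\mapsto(\operatorname{top}\sigma(v_i))_i$, is a Joyal equivalence.

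(b) For $P\in\mathcal A$, the inclusion $NP\subset\operatorname{Sing}P$ of affine simplices is a Joyal equivalence, and $\delta\colon P\to Z(P)$ lies in $W_\Pi$.

*Proof.* (a) Let $t_i(x)$ be the barycentric coordinates on $\vec\Delta^n$. Put $k(x)=\max\{i:t_i(x)>0\}$, which is the number of nonzero coordinates $x_i$. Then $k$ is monotone and $x\le v_{k(x)}$. The formula
$$a(p_0\le\dots\le p_n)(x)=\sum_it_i(x)\,\delta_{p_i}$$
gives a measure with top $p_{k(x)}$. It therefore defines a simplicial section $a$ of $\nu$.

Given an $n$-simplex $\sigma$ and a map $[n]\to[1]$ with realization $s\colon\vec\Delta^n\to I$, put
$$H(x)=(1-s(x))\,\sigma(x)+s(x)\,(a\nu\sigma)(x).$$
We have $\operatorname{top}\sigma(x)\le\operatorname{top}\sigma(v_{k(x)})$, so $H(x)\in Z(P)$. Its top is $\operatorname{top}\sigma(x)$ if $s(x)=0$, and $\operatorname{top}\sigma(v_{k(x)})$ otherwise. Hence $H$ is continuous and monotone.

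This defines a simplicial homotopy from the identity to $a\nu$. Each component is a path along which top is constant. Such a path factors through $J$, so it is invertible. Thus $\nu$ is a Joyal equivalence.

(b) Let $r$ send a singular simplex of $P$ to the affine simplex with the same vertices. The pointwise join $\sigma\mapsto\sigma\vee r\sigma$ is a simplicial endomorphism of $\operatorname{Sing}P$ that dominates both the identity and $r$. Linear interpolation, as in (a), gives simplicial homotopies to it from both. Their components are degenerate. So the retraction $r\colon\operatorname{Sing}P\to NP$ is a Joyal equivalence. Finally, $r=\nu\circ\operatorname{Sing}\delta$. ∎

*Proof of Theorem A.* Let $q\colon\mathcal C\to\mathcal D=\mathcal C[W_\Pi^{-1}]$ be the localization. By Proposition 3.3 and Lemma 2.2, $\mathcal D$ is cocomplete, and $\bar\Pi\colon\mathcal D\to\mathrm{Cat}_\infty$ is conservative and preserves colimits.

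Define colimit-preserving functors by their values on representables:
$$R\colon\mathrm{PSh}(\Delta)\to\mathcal D,\quad [n]\mapsto qZ([n]);\qquad\quad T\colon\mathrm{PSh}(\mathcal A)\to\mathcal D,\quad P\mapsto qP .$$

*Step 1: a right inverse.* Lemma 4.1(a) gives $\bar\Pi R\simeq L$. By conservativity, $R$ inverts every map that $L$ inverts. So $R\simeq\bar RL$ for a functor $\bar R\colon\mathrm{Cat}_\infty\to\mathcal D$, and $\bar\Pi\bar R\simeq\mathrm{id}$.

*Step 2: $T\simeq Rj^*$.* For $P\in\mathcal A$ there are natural maps
$$qP\xrightarrow{\ \delta\ }qZ(P)\longleftarrow\operatorname*{colim}_{[n]\to P}qZ([n])=R(NP).$$
The first is an equivalence by Lemma 4.1(b). By Lemma 4.1(a), $\bar\Pi$ sends the second to the equivalence $\operatorname{colim}_{[n]\to P}[n]\to L(NP)$. So the second is an equivalence too. By (1), $T$ and $Rj^*$ agree on representables. Both preserve colimits, so they agree everywhere.

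*Step 3: $T\mathbf S\simeq q$.* Evaluation gives a natural map
$$T\mathbf SX=\operatorname*{colim}_{(P\to X)\in\mathcal A/X}qP\longrightarrow qX .$$
The equivalences $NP\subset\operatorname{Sing}P$ are natural on $\mathcal A$. They identify the image of this map under $\bar\Pi$ with the equivalence (2) for $F=\mathbf SX$. So the map is an equivalence.

Combining the steps gives
$$q\simeq T\mathbf S\simeq Rj^*\mathbf S=R\operatorname{Sing}\simeq\bar R\bar\Pi q .$$
By the universal property of $q$, we get $\bar R\bar\Pi\simeq\mathrm{id}$. ∎

**Corollary 4.2.** The localization of d-spaces at the equivalences of Grandis's fundamental categories is the (2,1)-category of small categories. In particular, this is the homotopy theory of Gaucher's model structure [Ga2] on Δ-generated d-spaces.

*Proof.* Grandis's fundamental category has as arrows the directed paths, modulo homotopies given by directed squares that fix the endpoints. It is the homotopy category of $\Pi X$. Indeed, two directed paths in $\vec\Delta^2$ with the same endpoints are both homotopic in this sense to their join. Conversely, a directed square splits into two 2-simplices, and $(x_1,x_2)\mapsto(\alpha*\beta)(\frac{x_1+x_2}2)$ exhibits a concatenation as a composite.

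Now apply Theorem A and the fact that passing to homotopy categories is a reflective localization of $\mathrm{Cat}_\infty$. ∎

## 5. Proof of Theorem E

Affine simplices give natural maps $N([1]^n)\to\operatorname{Sing}\mathbb I^n$, and hence $\operatorname{tri}C\to\operatorname{Sing}\|C\|$.

*Cubes.* Identify $Z([1])$ with $I$ by the mass at $1$. The map $\mathbb I^1\to Z([1])$, $x\mapsto\max(0,2x-1)$, is a $J$-homotopy equivalence with inverse $x\mapsto(1+x)/2$. So Lemma 4.1(a) proves the theorem for $\square^1$. Taking products proves it for $\square^n$.

*Neighbourhoods.* For $x\in I^n$, let $F(x)$ be the face on which the $i$th coordinate is $0$ if $x_i<\frac14$, is $1$ if $x_i>\frac34$, and is free otherwise. For a cubical subset $C'\subset C$, put
$$U_C(C')=\{[c,x]\in\|C\|:c|_{F(x)}\in C'\}.$$

This does not depend on representatives. Any nondecreasing function $I\to I$ fixing $0$ and $1$, applied coordinatewise, commutes with all cubical operators. It therefore acts on the set $\|C\|$. The set $U_C(C')$ is the preimage of $\|C'\|$ under the action of the step function with values $0,\frac12,1$ on $[0,\frac14)$, $[\frac14,\frac34]$, $(\frac34,1]$. It is open, because $F(x')\subset F(x)$ for $x'$ near $x$.

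Let
$$e(t)=\min\big(1,\max(0,2t-\tfrac12)\big). \tag{4}$$
The linear homotopy from the identity to $e$ preserves $w$. It gives a natural $J$-homotopy on $\|C\|$, which preserves $U_C(C')$. Its final map sends a neighbourhood of $x$ in a cube into the single face $F(x)$. By (P2), it is therefore a morphism $U_C(C')\to\|C'\|$. Hence
$$\|C'\|\to U_C(C')\quad\text{is a $J$-homotopy equivalence.} \tag{5}$$

*Induction.* Suppose $C=C'\cup_{\partial\square^n}\square^n$. Let $O$ be the interior of the cube, $U_0=U_{\square^n}(\partial\square^n)$ and $U=U_C(C')$. The open covers $\mathbb I^n=U_0\cup O$ and $\|C\|=U\cup O$ have the same intersection. Applying (3) to both and pasting gives
$$\Pi\|C\|\simeq\Pi U\sqcup_{\Pi U_0}\Pi\mathbb I^n.$$
By (5), $\Pi\|-\|$ sends this cell attachment to a pushout.

Suppose $C$ is the union of a chain of subobjects $C_i$. Compactness of simplices gives $\operatorname{Sing}\|C\|=\bigcup_i\operatorname{Sing}U_C(C_i)$. By (5), $\Pi\|-\|$ preserves this colimit too.

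The functor $L\operatorname{tri}$ has both properties, because tri preserves colimits and monomorphisms. Induction on dimension and on cells completes the proof. ∎

## 6. Proof of Theorem B

In this section $\mathcal C$ is a category of d-spaces. A Moore path of length $\ell$ is extended constantly to $[0,\infty)$. We give mapping spaces their Δ-generated topologies. A map into $\mathsf MX(u,v)$ from a compact polyhedron is then a *family* $(\alpha_k)$, meaning that the length and $(k,t)\mapsto\alpha_k(t)$ are continuous. Rescaling deforms $\mathsf MX(u,v)$ onto the paths of length one. For $V\subset X$, let $\mathsf M_VX$ be the full subcategory on $V$.

We use the globes of Gaucher and Goubault (see [Ga1]). For a finite CW complex $S$, let $\operatorname{Gl}(S)$ be the quotient of $\{0,1\}\sqcup(S\times I)$ that identifies $S\times\{i\}$ with the *pole* $i$. Its nonconstant directed paths are the nondecreasing paths along the *meridians* $\{d\}\times I$. A map $\operatorname{Gl}(S)\to X$ consists of points $x,y$ and a family of length-one paths $S\to\mathsf MX(x,y)$.

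Let $\Sigma S$ be the topological category with objects $0,1$, with $\operatorname{Hom}(0,1)=S$, and with no other non-identity arrows.

Globes show that Theorem B needs its own proof. In $\operatorname{Gl}(I)$ the path space between the poles is contractible. Distinct meridians are nevertheless distinct arrows in the homotopy category of $\Pi\operatorname{Gl}(I)$. The following proposition replaces Theorem D.

**Proposition 6.1.** Let $(D,S)$ be a finite CW pair and $Y=X\cup_{\operatorname{Gl}(S)}\operatorname{Gl}(D)$. Let $V\subset X$ contain the images $x,y$ of the poles. Then, in $\mathrm{Cat}_\infty$,
$$\mathsf M_VY\simeq\mathsf M_VX\sqcup_{\Sigma S}\Sigma D .$$

*Proof.* By induction on cells, assume that $D$ is the unit disc in $\mathbb R^n$ and $S$ is its boundary, empty if $n=0$. Write the points of the open cell $O=Y\setminus X=(D\setminus S)\times(0,1)$ as $(d,h)$.

*Step 1: the strict pushout.* Let $E$ be the pushout in topological categories. Its arrows are words in paths of $X$ and letters $d\in D$. A letter in $S$ is identified with the corresponding path of $X$. Filter $E(u,v)$ by the number $m$ of letters. Stage $m\ge1$ is obtained by attaching $T_m\times D^m$ along $T_m\times\partial(D^m)$, where $D^m$ is the $m$-fold product and
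$$T_m=\mathsf MX(u,x)\times\mathsf MX(y,x)^{m-1}\times\mathsf MX(y,v).$$

These attachments are along closed Hurewicz cofibrations. So replacing the mapping spaces of $\mathsf M_VX$ by the realizations of their singular complexes does not change $E$ up to weak equivalence. After this replacement, $E$ is the realization of a pushout of simplicial categories along the cofibration $\Sigma\partial\Delta^n\to\Sigma\Delta^n$. The Bergner model structure is left proper [HTT, A.3.2.4]. Hence $E$ computes the pushout in $\mathrm{Cat}_\infty$.

Sending each letter to its meridian, traversed at unit speed, gives an injective functor $\iota\colon E\to\mathsf M_VY$. We construct a homotopy inverse on mapping spaces.

*Step 2: a change of time.* Let $B=\{|d|\le\frac12\}\times[\frac14,\frac34]\subset O$. Choose continuous functions:

- $\omega\colon Y\to I$, with compact support in $O$ and $\omega^{-1}(1)=B$;
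- $\chi\colon D\to I$, equal to $1$ for $|d|\le\frac12$ and to $0$ for $|d|\ge\frac34$.

A directed path $\alpha$ with endpoints in $X$ makes finitely many excursions into $O$. The $i$th excursion follows a whole meridian $d_i$. Let $h_i(t)$ be its height, extended by $0$ before the excursion and by $1$ after it. With $e$ as in (4), put
$$A_\alpha(t)=\sum_i\chi(d_i)\,e(h_i(t)).$$

This function is jointly continuous in families. To see this near a parameter $k_0$, let $B'=\{|d|\le\frac34\}\times[\frac14,\frac34]$. Divide a time interval containing all the lengths into finitely many subintervals, each mapped by $\alpha_{k_0}$ into $O$ or into $Y\setminus B'$. The same inclusions hold for nearby $k$. On a subinterval of the first kind, the increments of $A_{\alpha_k}$ are those of the continuous function $\chi(d)e(h)$ along $\alpha_k$. On one of the second kind, $A_{\alpha_k}$ is constant.

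For $s\in I$, define
$$\theta_s(t)=\int_0^t\big(1-s\,\omega(\alpha(t'))\big)\,dt'+s\,A_\alpha(t).$$
This is a continuous nondecreasing surjection of $[0,\infty)$ onto itself. If it is constant on an interval, then $s=1$, the path stays in $B$ there, and $e(h)$ is constant. So $\alpha$ is constant on that interval. Hence $\alpha=\alpha^s\circ\theta_s$ for a unique Moore path $\alpha^s$ of length $\theta_s(\ell)$.

The path $\alpha^s$ is directed. On the pieces of $\alpha$ in $X$, the map $\theta_s$ is a translation, and the other pieces remain nondecreasing paths in meridians.

In a family, $(k,s,t)\mapsto(k,s,\theta_s(t))$ is a proper surjection, hence a quotient map. So $\alpha^s$ depends continuously on $(\alpha,s)$. We have $\alpha^0=\alpha$. Whenever $\alpha^1$ meets $B$, it crosses $B$ in time exactly one, with $e(h)$ increasing at unit speed.

*Step 3: the functor $\rho$.* Define a directed map $\lambda\colon Y\to Y$ as the identity on $X$, and on the globe by
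$$\lambda(d,h)=\Big(\frac d{\max(|d|,1/4)},\ \chi(d)e(h)+(1-\chi(d))h\Big).$$
Linear interpolation in both coordinates joins the identity to $\lambda$ through directed maps fixing $X$.

The map $\lambda$ sends the complement of $\{|d|<\frac14\}\times(\frac14,\frac34)$ into $X$. It sends each crossing of $B$ by $\alpha^1$ to a whole meridian at unit speed. Thus
$$\lambda\alpha^1=\iota\rho(\alpha)$$
for a unique word $\rho(\alpha)$. The assignment $\rho$ respects concatenation and fixes the paths of $X$.

We check that $\rho$ is continuous. Let $\beta_k=\alpha_k^1$ for a family $(\alpha_k)$. Let $t_1<\dots<t_m$ be the times at which $\beta_{k_0}$ meets the closed set $H=\{|d|\le\frac14\}\times\{\frac12\}$. For $k$ near $k_0$, the point $\beta_k(t_i)=(d_i(k),\eta_i(k))$ lies in the interior of $B$. The corresponding crossing occupies the time interval $[a_i(k),a_i(k)+1]$, where
$$a_i(k)=t_i-e(\eta_i(k)).$$

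These intervals vary continuously and remain disjoint. By compactness, for $k$ near $k_0$ the path $\beta_k$ avoids $H$ outside them. So $\lambda\beta_k$ lies in $X$ outside them. Cutting at their endpoints gives a continuous local lift of $k\mapsto\rho(\alpha_k)$ to $T_m\times D^m$, or to $\mathsf MX(u,v)$ if $m=0$. Thus $\rho$ is continuous.

The homotopies above show that $\iota\rho\simeq\mathrm{id}$ on every mapping space.

*Step 4: the other composite.* The functor $\rho\iota\colon E\to E$ fixes $\mathsf M_VX$. It is determined by its restriction $D\to E(x,y)$ to the letters. It suffices to find a homotopy, relative to $S$, from this restriction to the inclusion of the letters. Applying that homotopy to every letter then gives $\rho\iota\simeq\mathrm{id}$.

All our constructions are natural in $X$ under $\operatorname{Gl}(S)$. So we may assume $X=\operatorname{Gl}(S)$ and $V=\{0,1\}$. Then $E(0,1)$ is the pushout of
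$$\mathsf MX(0,1)\longleftarrow[0,\infty)\times S\times[0,\infty)\longrightarrow[0,\infty)\times D\times[0,\infty).$$
The left map is a weak equivalence, since $\mathsf MX(0,1)$ is the product of $S$ with the contractible space of parametrizations of a meridian. So $E(0,1)$ is weakly contractible, and the required homotopy exists. ∎

Attaching a globe also creates new objects. We deal with them next.

**Proposition 6.2.** Let $D$ be a disc with boundary $S$.

(a) The map $\operatorname{Gl}(S)\to\operatorname{Gl}(D)$ is flat for $\mathsf M$.

(b) If $X\to Y$ is a pushout of this map, then $\mathsf M_XY\to\mathsf MY$ has a retraction in $\mathrm{Cat}_\infty$.

*Proof.* Let $F\subset Y\setminus X$ be finite, and let $d_1,\dots,d_r$ be the meridians that meet it. Let $X'$ be $X$ with these meridians attached. Then:

- $X'$ is obtained from $X\sqcup F$ by attaching finitely many copies of $\operatorname{Gl}(\mathrm{pt})$ along their poles;
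- $Y$ is obtained from $X'$ by attaching $\operatorname{Gl}(D)$ along $\operatorname{Gl}(S\cup\{d_1,\dots,d_r\})$.

Proposition 6.1 thus builds $\mathsf M_{X\cup F}Y$ from $\mathsf MX\sqcup F$ by a finite sequence of pushouts, natural in $X$. For a map $X\to X_1$ and $Y_1=X_1\cup_XY$, it follows that
$$\mathsf M_{X_1\cup F}Y_1\simeq\mathsf MX_1\sqcup_{\mathsf MX}\mathsf M_{X\cup F}Y .$$
The filtered colimit over $F$ gives (a).

For (b), let $P_i\subset[0,1]$ consist of $0$, $1$ and the heights of the points of $F$ on $d_i$. By Proposition 6.1, $\mathsf M_XX'$ is obtained from $\mathsf MX$ by freely adjoining $r$ arrows. Likewise $\mathsf M_{X\cup F}X'$ is obtained by freely adjoining the chains $P_i$ along their endpoints. So the second category is the pushout of the first along $\coprod_i([1]\to P_i)$.

Attaching $\Sigma D$ to both preserves this relation. In the colimit over $F$, we find that $\mathsf M_XY\to\mathsf MY$ is a pushout of
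$$\coprod_{d\in D\setminus S}\big([1]\to[0,1]\big),$$
where $[0,1]$ is regarded as a poset. The inclusion of the endpoints $[1]\to[0,1]$ has a monotone retraction. This proves (b). ∎

Call a map of d-spaces a *cellular embedding* if its underlying map is a retract of a relative cell complex, and every path whose image is directed is itself directed.

**Lemma 6.3.** Let $\Phi$ be $\Pi$ or $\mathsf M$. Cellular embeddings are closed under retracts and transfinite composition, and $\Phi$ preserves these transfinite composites.

If $\mathcal I$ is a set of flat maps all of whose pushouts are cellular embeddings, then every $\mathcal I$-cofibration is a flat cellular embedding.

*Proof.* Closure under retracts is immediate. A directed path in the colimit of a chain is directed at some stage, so closure under transfinite composition follows by induction.

A continuous map from a compact space to such a colimit factors through a stage [Ho, 2.4.2]. Paths in that stage which are directed in the colimit are already directed there. Hence Sing, and the singular complexes of the path spaces, commute with the colimit. Filtered colimits of simplicial sets and of simplicial categories are homotopy colimits. So $\Phi$ preserves the colimit.

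It follows that relative $\mathcal I$-cell complexes are flat. Retracts of flat maps are flat, because retracts of pushout squares are pushout squares. ∎

*Proof of Theorem B.* Let
$$\mathcal I_{\mathsf M}=\{\varnothing\to\mathrm{pt}\}\cup\{\operatorname{Gl}(S^{n-1})\to\operatorname{Gl}(D^n):n\ge0\},$$
where $D^n$ now denotes the $n$-disc. These maps are flat by Proposition 6.2. Their pushouts are cellular embeddings, since a nonconstant piece of a new meridian leaves the old space.

An $\mathcal I_{\mathsf M}$-injective map is surjective, and it is a trivial Serre fibration on each space of length-one paths. So it lies in $W_{\mathsf M}$. The small object argument and Lemma 6.3 give the factorizations required by Lemma 2.2.

By Lemma 2.1, it remains to extend any functor $\varphi\colon\mathsf MX\to\mathcal K$ to an equivalence $\mathsf MY\to\mathcal K$, along some map $X\to Y$.

First add isolated points to $X$ to make $\varphi$ essentially surjective. Now consider a *lifting problem*: points $x,y$, a map $S^{n-1}\to\mathsf MX(x,y)$, and an extension of its image in $\operatorname{Map}_{\mathcal K}(\varphi x,\varphi y)$ over $D^n$. Represent the sphere by paths of length one, and attach $\operatorname{Gl}(D^n)$ to obtain $X^+$. By Proposition 6.1, $\varphi$ extends to $\mathsf M_XX^+$ in such a way that the new disc solves the problem. By Proposition 6.2(b), it extends further to $\mathsf MX^+$.

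Well-order a set of representatives of all the problems and solve them in turn, using Lemma 6.3 at limit ordinals. Repeat this procedure countably many times, and let $Y$ be the colimit. By compactness, every lifting problem for $\mathsf MY\to\mathcal K$ comes from a finite round, so it has a solution. The functor is therefore fully faithful, and it is essentially surjective. ∎

## 7. Proof of Theorem C

The category of Δ-generated d-spaces is locally presentable ([FR]; see [Ga2, §2]). We use Smith's theorem [Be, Theorem 1.7 and Propositions 1.15, 1.19]. It gives a combinatorial model structure with weak equivalences $W$ and a set $\mathcal I$ of generating cofibrations, provided that:

1. $W$ is accessible and accessibly embedded in the arrow category, is closed under retracts, and satisfies two-out-of-three;
2. every $\mathcal I$-injective map lies in $W$;
3. the $\mathcal I$-cofibrations in $W$ are closed under pushout and transfinite composition.

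Sing is an accessible functor. So is the simplicial category associated with $\mathsf MX$. Indeed, its set of $n$-dimensional arrows is a coproduct of corepresentable functors of $X$, one for each length function on the $n$-simplex. Weak equivalences in a combinatorial model category satisfy condition 1, and so do their preimages under accessible functors [HTT, §A.2.6]. This proves condition 1 for both classes.

**The class $W_{\mathsf M}$.** Take $\mathcal I=\mathcal I_{\mathsf M}$. Condition 2 was checked above, and condition 3 follows from Lemma 6.3.

**The class $W_\Pi$.** Let $|-|$ be the left adjoint of Sing. Let $\mathcal I_\Pi$ consist of the mapping cylinder inclusions $|K|\to M_{|u|}$, where $u\colon K\to K'$ ranges over the maps of finite simplicial sets.

These maps are flat by Proposition 3.3. Their pushouts are relative cell complexes on underlying spaces. The source of such a pushout is a directed retract of an open neighbourhood in the target, so the pushout is a cellular embedding. Lemma 6.3 gives condition 3.

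For condition 2, let $f\colon X\to Y$ be $\mathcal I_\Pi$-injective. Consider a commutative square from $u$ to $\operatorname{Sing}f$. The composite $M_{|u|}\to|K'|\to Y$ lifts to $X$ under $|K|$. So the square factors, in the arrow category, through the Joyal equivalence
$$\operatorname{Sing}M_{|u|}\to\operatorname{Sing}|K'| .$$

The arrow $\operatorname{Sing}f$ is a filtered colimit of such arrows $u$. The functor $G=\operatorname{Map}([1],-)$ on $\mathrm{Cat}_\infty$ preserves filtered colimits. Hence every square from $S^{n-1}\to D^n$ to $G\Pi f$ factors through some $GLu$, and therefore through an equivalence. Every such square thus has a filler, so $G\Pi f$ is an equivalence. Since $G$ is conservative, $f\in W_\Pi$.

Both model structures therefore exist. They are left proper because their cofibrations are flat.

**The Quillen equivalences.** Let $\Phi$ be $\Pi$ or $\mathsf M$. In a combinatorial model category, every cosimplicial object of the localization comes from a strict one [HA, 1.3.4.25]. By Theorem A or B, there is thus a Reedy cofibrant cosimplicial d-space $Q^\bullet$ with $\Phi Q^\bullet\simeq[\bullet]$.

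The associated left adjoint $K\mapsto K\otimes Q$ sends monomorphisms of simplicial sets to cofibrations. There is a natural map
$$LK\simeq\operatorname*{colim}_{\Delta^n\to K}\Phi Q^n\longrightarrow\Phi(K\otimes Q).$$
It is an equivalence for simplices. Both sides preserve coproducts, pushouts along monomorphisms, and unions of skeleta. So it is an equivalence for every $K$.

Hence $-\otimes Q$ preserves weak equivalences and is left Quillen for the Joyal model structure. Its derived functor is inverse to the equivalence induced by $\Phi$. It is therefore a Quillen equivalence. ∎
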